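\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks,linktocpage=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}

\def\A{\mathcal{A}}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\bfB{\mathbf{B}}
\def\bfO{\mathbf{O}}
\def\bfU{\mathbf{U}}
\def\dB{\dot{\mathbf{B}}}
\def\dU{\dot{\mathbf{U}}}
\def\bn{\mathbf{n}}
\def\bj{\mathbf{j}}
\def\bu{\mathbf{u}}
\def\hw{\mathrm{hw}}
\def\la{\lambda}
\def\La{\Lambda}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\st}{st}

\title{Finiteness theorems for stable subalgebras of quantized coordinate rings}
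\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Chi and Jacques proved that the subalgebra of Lusztig's quantized coordinate ring attached to a finitely generated, downward closed monoid of dominant weights is finitely generated. We treat all subalgebras stable under left and right translations, over any noetherian $\ZZ[v,v^{-1}]$-algebra. Such a subalgebra is finitely generated if and only if its restriction to the maximal torus is, and this is also equivalent to being finitely presented and to being noetherian. The classical criterion by highest weight vectors remains sufficient. It is necessary over fields, but not over $\ZZ[v,v^{-1}]$. For the algebras of Chi and Jacques we give a finite presentation by straightening relations over an arbitrary base ring.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
\subsection{Motivation}
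Lusztig \cite{L3} attached to a split reductive group $G$ a Hopf algebra over $\A=\ZZ[v,v^{-1}]$ which is spanned by the dual canonical basis and specializes to $\ZZ[G]$ at $v=1$. The coordinate ring of a reductive monoid with unit group $G$ is a subalgebra of that of $G$, stable under left and right translations. Quantized monoids should therefore be sought among the stable subalgebras of Lusztig's algebra. Chi and Jacques \cite{CJ} constructed a family of these, spanned by unions of two-sided cells, and proved a finite generation theorem for it.

Many stable subalgebras lie outside this family. The highest weights of a non-normal monoid need not form a downward closed set. At a root of unity, a stable subalgebra is not determined by its highest weights. Over a ring, it need not be a direct summand or even flat. In this paper we determine which stable subalgebras are finitely generated, and show that these are automatically finitely presented and noetherian. As the algebras are non-commutative, neither property is a formal consequence of finite generation.

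\subsection{Main results}
Let $X$ be the weight lattice of $G$ and $X^+$ the monoid of dominant weights. Let $\dB=\bigsqcup_{\la\in X^+}\dB[\la]$ be the canonical basis of the modified quantized enveloping algebra $\dU$, partitioned into two-sided cells. For a commutative $\A$-algebra $R$, the quantized coordinate ring ${}_R\bfO$ has the basis $\{a^*,a\in\dB\}$ dual to $\dB$. For $P\subset X^+$, let ${}_R\bfO(P)$ be the span of the $a^*$ with $a\in\dB[\la]$ and $\la\in P$. The main theorem of \cite{CJ} says that ${}_R\bfO(P)$ is a finitely generated algebra when $P$ is a finitely generated submonoid which is downward closed in $X^+$ for the dominance order.

We call a submodule of ${}_R\bfO$ \emph{stable} if it is preserved by the left and right translation actions of ${}_\A\dU$. Over a field, the stable subalgebras are the sub-bialgebras. Restriction to the maximal torus is the algebra homomorphism
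\[\pi^0\colon{}_R\bfO\to R[X],\qquad f\mapsto\sum_{\zeta\in X}f(1_\zeta)e^\zeta .\]

\begin{theo}[Theorem \ref{theo:torus}]\label{theo:intro-main}
Let $R$ be a noetherian $\A$-algebra and let $B\subset{}_R\bfO$ be any stable subalgebra. The following are equivalent:
\begin{enumerate}
\item[(i)] the commutative $R$-algebra $\pi^0(B)$ is finitely generated;
\item[(ii)] $B$ is a finitely generated $R$-algebra;
\item[(iii)] $B$ is a finitely presented $R$-algebra;
\item[(iv)] $B$ is left noetherian or right noetherian;
\item[(v)] $B\otimes_RR'$ is left and right noetherian for every commutative noetherian $R$-algebra $R'$.
\end{enumerate}
\end{theo}

There is no condition on the image of $v$, on the characteristic, or on flatness. The implication (i)$\Rightarrow$(ii) can fail when $R$ is not noetherian (Example \ref{ex:non-noetherian}).

Classical invariant theory suggests a different criterion, in terms of the algebra of highest weight vectors
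\[B^\hw\coloneqq B\cap\bigoplus_{\la\in X^+}R\cdot1_\la^*.\]
For $B={}_R\bfO(P)$ this is the monoid algebra $R[P]$. So part (1) of the next theorem, with $R=\A$, recovers the theorem of Chi and Jacques by base change.

\begin{theo}[Theorem \ref{theo:hw} and Example \ref{ex:hilbert}]\label{theo:intro-hw}
Let $R$ and $B$ be as in Theorem \ref{theo:intro-main}.
\begin{enumerate}
\item If $B^\hw$ is finitely generated, then so is $B$.
\item If $R$ is a field, the converse holds.
\item For $R=\A$ and $G=\mathrm{SL}_2\times\mathbb{G}_m$, the converse is false.
\end{enumerate}
\end{theo}

For the algebras ${}_R\bfO(P)$ we find defining relations, over any base ring.

\begin{theo}[Theorem \ref{theo:presentation} and Corollary \ref{cor:O(P)}]\label{theo:intro-pres}
Let $R\ne0$ be an $\A$-algebra and $P\subset X^+$ a downward closed submonoid. Then ${}_R\bfO(P)$ is finitely generated if and only if it is finitely presented, if and only if $P$ is finitely generated. A presentation of the commutative monoid $P$ with generators $\la_1,\dots,\la_m$ yields a presentation of ${}_R\bfO(P)$ with generators $a^*$, $a\in\bigsqcup_j\dB[\la_j]$. Its relations express in a basis of standard monomials the products of two generators and the products whose shape is one side of a relation of $P$.
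\end{theo}

Thus when $P$ is free, for instance for the whole ring ${}_\A\bfO$ of a simply connected semisimple group, it suffices to straighten products of two generators. We do not claim that these presentations are minimal.

The method of \cite{CJ} is to pass to the associated graded algebra. This cannot prove Theorem \ref{theo:intro-main}, because the algebra in Theorem \ref{theo:intro-hw}(3) is finitely generated while its associated graded algebra is not. We use instead a multiplication theorem in ${}_R\bfO$ itself (Theorem \ref{theo:mult}). Let ${}_R\bfO_{\le\la}$ be the span of the duals of the cells $\dB[\nu]$ with $\nu\le\la$, and let $C_\mu$ be the stable submodule generated by $1_\mu^*$. We show that there is an integer $N$, depending only on the root system, such that
\[{}_R\bfO_{\le\la}=C_\mu\cdot{}_R\bfO_{\le\la-\mu}\qquad\text{whenever $\mu$ and $\la-N\mu$ are dominant.}\]
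Under condition (i), this traps $B$ inside a finitely generated module over a noetherian subalgebra of $B$.

\subsection{Related work}
For $v=1$ and over a field, the criterion by highest weight vectors is a case of theorems of Had\v{z}iev, Popov and Grosshans, see \cite{Po,Gr}. Franjou and van der Kallen \cite{FK} proved finite generation of invariants, and of unipotent invariants, for Chevalley groups over any noetherian ring. Example \ref{ex:hilbert} shows that their theorem has no quantum analogue over $\A$. That a reductive monoid is governed by the closure of its maximal torus is a theme of Renner's theory \cite{Re}. Our multiplication theorem is an integral quantum counterpart of the classical finiteness of $\bigoplus_nk[G]_{\le n\mu}$ over the algebra generated by the matrix coefficients of highest weight $\mu$, for which see \cite{DC}.

Brown and Goodearl \cite{BG} deduced noetherianity of generic quantized coordinate rings from the triangularity of the $R$-matrix. Proposition \ref{prop:noetherian} is their argument over a base ring, and it gives the implications from (ii) to (iii), (iv) and (v). The main work in Theorem \ref{theo:intro-main} is the implication (i)$\Rightarrow$(ii). Baseilhac and Roche \cite{BR} proved that the integral quantum graph algebras, which are twists of tensor powers of the whole quantized coordinate ring, are finitely generated and noetherian.

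For other presentations of quantized function algebras, over fields, see \cite{EN}. Braverman \cite{Br} proved that quantum flag algebras are quadratic for transcendental $v$, extending a theorem of Kostant. Lemma \ref{lem:local} uses Kostant's Casimir argument, and canonical bases let us transport it from $v=1$ to $\A$. The factorizations of crystal elements in \S\ref{sec:monomials} also appear in the work of Matassa and Yuncken \cite{MY}, and our standard monomials are modelled on those of Littelmann \cite{Li}.

\subsection{Organization of the article}
In \S\ref{sec:review} we collect the facts that we need on ${}_R\bfO$ and derive its commutation relations. Standard monomials are constructed in \S\ref{sec:monomials} and applied in \S\ref{sec:mult} to the multiplication theorem. We prove Theorems \ref{theo:intro-main} and \ref{theo:intro-hw} in \S\ref{sec:finite}, and Theorem \ref{theo:intro-pres} in \S\ref{sec:presentation}.

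\subsection{Notations and conventions}
The simple roots are $\alpha_i$, $i\in I$. For $L\subset I$ we write $\NN^L\subset X$ for the monoid generated by the $\alpha_i$ with $i\in L$, and $W_L$ for the corresponding parabolic subgroup of the Weyl group $W$, with longest element $w_L$. Thus $\mu\le\la$ means $\la-\mu\in\NN^I$. Only finitely many dominant weights lie below a given one, so we may argue by induction on $X^+$. We put $d\coloneqq2^{l}$, where $l$ is the number of positive roots.

The ring $R$ is a commutative $\A$-algebra, and we abbreviate ${}_R\bfO$ to $\bfO$. Subalgebras contain $1$. A module is \emph{finite} if it is finitely generated. The product $MM'$ of two submodules of an algebra is the $R$-span of the products of their elements.

\section{Quantized coordinate rings and canonical bases}\label{sec:review}
\subsection{Review of basic definitions}
We follow the conventions of \cite{L1}. Let $\bfU$ be the quantized enveloping algebra over $\QQ(v)$ and let $\bfB$ be the canonical basis of Lusztig's algebra $\mathbf f$. An element $b\in\bfB$ has a degree $|b|\in\NN^I$, and $\sigma$ denotes the anti-automorphism of $\mathbf f$ fixing the generators. The elements $b^-1_\zeta c^+$ with $b,c\in\bfB$ and $\zeta\in X$ form an $\A$-basis of ${}_\A\dU$.

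For $\la\in X^+$, let $\La_\la$ be the simple module with highest weight vector $\eta_\la$. Its integral form ${}_\A\La_\la$ has the basis $\{b^-\eta_\la,b\in\bfB(\la)\}$. We write $b$ also for $b^-\eta_\la$ and put $\wt b=\la-|b|$, regarding the sets $\bfB(\la)$ as disjoint. Let $\bfO_{\le\la}$ and $\bfO_{<\la}$ be the spans of the $a^*$, $a\in\dB[\nu]$, for $\nu\le\la$ and for $\nu<\la$ respectively. We use the following facts, see \cite[Chapter 29]{L1}, \cite[Proposition 4.4]{L2} and \cite[Proposition 2.9, Lemmas 2.13 and 3.9]{CJ}.
\begin{enumerate}
\item[(F1)] The basis $\dB$ contains all $1_\zeta$. Each of its elements lies in some $1_\zeta\dU1_\xi$, and we call $(\zeta,\xi)$ its \emph{biweight}. The spans $\dU[\ge\la]$ and $\dU[>\la]$ of the cells $\dB[\nu]$ with $\nu\ge\la$, respectively $\nu>\la$, are two-sided ideals.
\item[(F2)] There is a bijection $\beta_\la\colon\bfB(\la)\times\bfB(\la)\to\dB[\la]$ such that
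\[\beta_\la(b,c)-b^-1_\la\sigma(c)^+\in\dU[>\la].\]
In particular $\beta_\la(b,c)$ has biweight $(\wt b,\wt c)$. We have $\beta_\la(1,1)=1_\la$, and every other element of $\dB$ of biweight $(\la,\la)$ lies in $\dU[>\la]$.
\item[(F3)] The cell $\dB[\nu]$ annihilates $\La_\la$ unless $\nu\le\la$.
\item[(F4)] For $\la,\mu\in X^+$ we have $\bfO_{\le\la}\bfO_{\le\mu}\subset\bfO_{\le\la+\mu}$ and $1_\la^*1_\mu^*=1_{\la+\mu}^*$.
\end{enumerate}
We regard $f\in\bfO$ as an $R$-valued functional on ${}_\A\dU$, so that $f=\sum_af(a)a^*$, and give $a^*$ the biweight of $a$. The product of $\bfO$ is dual to the coproduct $\Delta$. By (F3), a matrix coefficient of $\La_\la$ which is $\A$-valued on ${}_\A\dU$ belongs to ${}_\A\bfO_{\le\la}$. With (F2) this gives
\begin{equation}\label{eq:one-star}
1_\la^*(u)=\eta_\la^*(u\eta_\la),
\end{equation}
where $\eta_\la^*$ takes the coefficient of $\eta_\la$.

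\begin{defi}
The \emph{translates} of $f\in\bfO$ are the functionals $u\mapsto f(xuy)$ with $x,y\in{}_\A\dU$. An $R$-submodule is \emph{stable} if it contains the translates of its elements. For $\mu\in X^+$, let $C_\mu$ be the stable submodule generated by $1_\mu^*$.
\end{defi}

Stable submodules are graded by biweight. Products of stable submodules are stable, since $\Delta$ is multiplicative and defined over $\A$. By (F1), $\bfO(P)$ is stable whenever $P$ is downward closed. In particular $C_\mu\subset\bfO_{\le\mu}$, and if $R$ is noetherian then finitely many elements of $\bfO$ generate a stable submodule that is finite over $R$.

\subsection{The associated graded algebra}
Put $\gr_\la\bfO=\bfO_{\le\la}/\bfO_{<\la}$. The algebra $\gr\bfO=\bigoplus_\la\gr_\la\bfO$ inherits the translations, and hence a notion of stable submodule. Let
\[\tau\colon{}_\A\La_{\la+\mu}\to{}_\A\La_\la\otimes{}_\A\La_\mu\]
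be the module map sending $\eta_{\la+\mu}$ to $\eta_\la\otimes\eta_\mu$. The transposes of these maps make $S=\bigoplus_\la S_\la$ an algebra, where $S_\la=\Hom_\A({}_\A\La_\la,R)$ has the dual basis $\{b^*,b\in\bfB(\la)\}$.

\begin{prop}\label{prop:gr}
There is an algebra isomorphism $\gr\bfO\cong\bigoplus_\la S_\la\otimes S_\la$ which sends the class of $\beta_\la(b,c)^*$ to $b^*\otimes c^*$, up to a power of $v$.
\end{prop}
\begin{proof}
Let $\bfO_{G/U}$ and $\bfO_{U^-\backslash G}$ be the subalgebras spanned by the $(b^-1_\la)^*$ and by the $(1_\la\sigma(b)^+)^*$, for $\la\in X^+$ and $b\in\bfB(\la)$. By \cite[Proposition 4.11]{CJ}, the map $\beta_\la(b,c)^*\mapsto(b^-1_\la)^*\otimes(1_\la\sigma(c)^+)^*$ embeds the algebra $\gr\bfO$ in their tensor product. The functional $(b^-1_\la)^*$ is the matrix coefficient $u\mapsto b^*(u\eta_\la)$, so $\bfO_{G/U}\cong S$. The anti-automorphism $\rho$ of \cite[19.1.1]{L1} commutes with $\Delta$, as one checks on generators, and it sends $b^-1_\la$ to a power of $v$ times $1_\la\sigma(b)^+$. It permutes $\dB$ up to powers of $v$ by \cite[Proposition 2.8]{CJ}. Its transpose therefore identifies the two subalgebras.
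\end{proof}

\subsection{Commutation relations}
The \emph{level} of an element of biweight $(\zeta,\xi)$ is the height of $\zeta-\xi$, that is, the sum of its coordinates in the basis of simple roots. Write $M^{(p)}$ for the level $p$ part of a stable submodule $M$.

\begin{lem}\label{lem:commute}
Let $M,M'$ be stable submodules of $\bfO$, or of $\gr\bfO$. If $f\in M^{(p)}$ and $g\in M'^{(q)}$ are biweight vectors, then for some $n\in\ZZ$,
\[gf-v^nfg\in\sum_{t>0}M^{(p+t)}M'^{(q-t)}.\]
In particular $MM'=M'M$.
\end{lem}
\begin{proof}
The quasi-$R$-matrix $\Theta$ and its inverse both have the form $1\otimes1+\sum_{\nu>0}\Theta_\nu$ with $\Theta_\nu\in{}_\A\bfU^-_\nu\otimes{}_\A\bfU^+_\nu$, by \cite[4.1.3, 24.1.6]{L1}. By \cite[32.1.5]{L1}, on tensor products of finite dimensional modules we have
\[\Delta^{\mathrm{op}}(u)=\Pi^{-1}\Theta^{-1}\Delta(u)\Theta\Pi,\]
where $\Pi$ multiplies a product of weight spaces by an integral power of $v$ depending only on the two weights. Take first $R=\A$ and apply $f\otimes g$. This expresses $gf-v^nfg$ as a finite $\A$-linear combination of products $f'g'$, where
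\[f'(u)=f(b_1^-ub_2^-),\qquad g'(u)=g(c_1^+uc_2^+),\qquad|b_k|=|c_k|,\qquad|b_1|+|b_2|\ne0.\]
For fixed biweights the identity is bilinear in $(f,g)$. It therefore holds over any $R$ and passes to $\gr\bfO$. If $t$ is the height of $|b_1|+|b_2|$, then $f'\in M^{(p+t)}$ and $g'\in M'^{(q-t)}$.
\end{proof}

\begin{prop}[after \cite{BG}]\label{prop:noetherian}
Let $R$ be noetherian and let $M$ be a stable submodule of $\bfO$, or of $\gr\bfO$, that is finite over $R$. Then the algebras $R\langle M\rangle=\sum_{n\ge0}M^n$ and $\bigoplus_{n\ge0}M^nt^n$, with $t$ a central variable, are finitely presented. They are left and right noetherian after base change to any commutative noetherian $R$-algebra.
\end{prop}
\begin{proof}
Choose biweight vectors $f_1,\dots,f_s$ spanning $M$, of levels $p_1\ge\dots\ge p_s$. For $i<j$, Lemma \ref{lem:commute} gives a relation
\[f_jf_i=v^{n_{ij}}f_if_j+\sum_{k,l}r_{ij}^{kl}f_kf_l,\]
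in which $p_k>p_i\ge p_j>p_l$ and $p_k+p_l=p_i+p_j$, so that $p_k^2+p_l^2>p_i^2+p_j^2$. Let $\tilde B$ be the algebra defined by these generators and relations. Filter it by giving $f_i$ the degree $D-p_i^2$, where $D$ is an integer large enough that these degrees are positive. The terms $f_kf_l$ then have smaller degree than $f_if_j$. So $\gr\tilde B$ is a quotient of the skew polynomial ring with relations $x_jx_i=v^{n_{ij}}x_ix_j$. This ring is left and right noetherian, and hence so is $\tilde B$, see \cite[1.2.9, 1.6.9]{MR}. The same argument applies after noetherian base change. Both algebras in the statement are quotients of $\tilde B$, by ideals which are finitely generated because $\tilde B$ is noetherian.
\end{proof}

\section{Standard monomials}\label{sec:monomials}
\subsection{Products of canonical basis elements}
We recall some results on based modules, of which $(\La_\la,\bfB(\la))$ is the basic example \cite[27.1.7, 27.3.2, 27.3.6]{L1}. If $b,b'$ are basis elements of two based modules, there is a unique element
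\[b\diamond b'\in b\otimes b'+\sum_{c,c'}v^{-1}\ZZ[v^{-1}]\,c\otimes c'\]
fixed by the composite of $\Theta$ with the tensor product of the two bar involutions. It is a weight vector, and only terms with $\wt c<\wt b$ occur in the sum. These elements make the tensor product a based module, and the construction is associative. Finally, $\tau$ sends each element of $\bfB(\la+\mu)$ to an element $b\diamond b'$.

For $b\in\bfB(\la)$ and $b'\in\bfB(\mu)$, put $b\circ b'=c$ if $\tau(c)=b\diamond b'$ for some $c\in\bfB(\la+\mu)$, and $b\circ b'=0$ otherwise. A module map which sends basis elements to basis elements commutes with the bar involutions. So the uniqueness above gives
\begin{equation}\label{eq:face}
(1\otimes\tau\otimes1)(\cdots\diamond(b\circ b')\diamond\cdots)=\cdots\diamond b\diamond b'\diamond\cdots\qquad\text{if }b\circ b'\ne0.
\end{equation}
Since $\tau$ is coassociative, $\circ$ is an associative product on $\{0\}\sqcup\bigsqcup_\la\bfB(\la)$. Whenever $\la=\la_1+\dots+\la_n$ with $\la_k\in X^+$, each $c\in\bfB(\la)$ has a unique factorization $c=c_1\circ\dots\circ c_n$ with $c_k\in\bfB(\la_k)$. The first factor depends only on $c$ and $\la_1$, and we denote it by $c|_{\la_1}$.

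In the next two proofs we specialize to $v=1$ over $\QQ$. Then $\La_\la$ becomes a simple module $V_\la$ over the Lie algebra of the derived group, and the elements $b\diamond b'$ remain a basis of $V_\la\otimes V_\mu$. Let $\Omega$ be the Casimir tensor of the Killing form, and $(\cdot,\cdot)$ the corresponding form on weights. Comparing Casimir eigenvalues shows that the $(\la,\mu)$-eigenspace of $\Omega$ on $V_\la\otimes V_\mu$ is exactly $V_{\la+\mu}$. It is thus spanned by the $b\diamond b'$ with $b\circ b'\ne0$.

\begin{lem}\label{lem:local}
Let $\mu=\mu_1+\dots+\mu_n$ with $\mu_j\in X^+$, and let $b\in\bfB(\la)$, $c\in\bfB(\mu)$. Then $b\circ c\ne0$ if and only if $b\circ(c|_{\mu_j})\ne0$ for every $j$.
\end{lem}
\begin{proof}
The condition is necessary by associativity. Conversely, regard $x=b\diamond c$ at $v=1$ as an element of $V_\la\otimes V_{\mu_1}\otimes\dots\otimes V_{\mu_n}$, with factors numbered from $0$. Fix $j$. Permutations of tensor factors are now module maps, so this inclusion of $V_\la\otimes V_\mu$ factors through $V_\la\otimes V_{\mu_j}\otimes V_{\mu-\mu_j}$. There $x$ becomes an element $b\diamond(c|_{\mu_j})\diamond c'$, which lies in $V_{\la+\mu_j}\otimes V_{\mu-\mu_j}$ by \eqref{eq:face} and the hypothesis. Hence $\Omega_{0j}x=(\la,\mu_j)x$. Summing over $j$ gives $\Omega x=(\la,\mu)x$ in $V_\la\otimes V_\mu$, so $b\circ c\ne0$.
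\end{proof}

Call $b\in\bfB(\la)$ \emph{extremal} if $\wt b\in W\la$.

\begin{lem}\label{lem:extremal}
If $b_1,\dots,b_n\in\bfB(\chi)$ and $b_1\circ\dots\circ b_n\ne0$, then $b_k$ is extremal for all but at most $d$ indices $k$.
\end{lem}
\begin{proof}
We first show that an element $c\in\bfB(\la)$ with $c\circ c\ne0$ is extremal. Let $\zeta=\wt c$. At $v=1$ the tensor $c\diamond c$ lies in $V_{2\la}$, so it is symmetric. Its terms other than $c\otimes c$ have weights $(\zeta-\nu,\zeta+\nu)$ with $\nu>0$, and by symmetry they vanish. Thus $\Omega(c\otimes c)=(\la,\la)\,c\otimes c$. Taking components of weights $(\zeta,\zeta)$ gives $(\zeta,\zeta)=(\la,\la)$, which for a weight of $V_\la$ means $\zeta\in W\la$.

The sets $\bfB(\la)$ and their products depend only on the pairings of the highest weights with the simple coroots. So we may assume that $G$ is semisimple and simply connected. Let $\chi_0$ be the sum of the distinct fundamental weights occurring in $\chi$. By Weyl's dimension formula, $|\bfB(\chi_0)|\le d$. It is therefore enough to show that $b_k$ is extremal whenever $b_k|_{\chi_0}=b_{k'}|_{\chi_0}$ for some $k'>k$.

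Put $c=b_k\circ\dots\circ b_{k'-1}$. For each fundamental weight $\varpi$ occurring in $\chi$ we have $c|_\varpi=b_k|_\varpi=b_{k'}|_\varpi$. Since $c\circ b_{k'}\ne0$, Lemma \ref{lem:local} gives $c\circ c\ne0$. Hence $\wt c=(k'-k)w\chi$ for some $w\in W$. The weights $w^{-1}(\wt b_j)$ for $k\le j<k'$ are all $\le\chi$ and their sum is $(k'-k)\chi$, so they all equal $\chi$.
\end{proof}

\subsection{Bases of the associated graded algebra}
Define a product on $\dB\sqcup\{0\}$ by
\[\beta_\la(b,c)\circ\beta_\mu(b',c')=\beta_{\la+\mu}(b\circ b',c\circ c'),\]
the right side being $0$ if either argument is $0$. Its unit is $1_0$. Unique factorization and Lemma \ref{lem:local} hold for the cells $\dB[\la]$, because they hold in each argument.

\begin{prop}\label{prop:monomials}
Let $\la=\la_1+\dots+\la_n$ with $\la_k\in X^+$, and let $a_k$ range over $\dB[\la_k]$.
\begin{enumerate}
\item The classes of the products $a_1^*\cdots a_n^*$ with $a_1\circ\dots\circ a_n\ne0$ form a basis of $\gr_\la\bfO$.
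\item The modules $\gr_{\la_1}\bfO\otimes\dots\otimes\gr_{\la_n}\bfO$ have bases $[a_1,\dots,a_n]$ such that multiplication of the factors $k$ and $k+1$ sends $[a_1,\dots,a_n]$ to $[a_1,\dots,a_k\circ a_{k+1},\dots,a_n]$. Here a symbol with an entry $0$ is $0$.
\end{enumerate}
\end{prop}
\begin{proof}
By Proposition \ref{prop:gr} it suffices to prove the same statements for $S$ and the sets $\bfB(\la_k)$. The value of $b_1^*\cdots b_n^*\in S_\la$ on $c_1\circ\dots\circ c_n\in\bfB(\la)$ is the coefficient of $b_1\otimes\dots\otimes b_n$ in $c_1\diamond(c_2\diamond\cdots)$. It is $1$ if $b_k=c_k$ for all $k$. Otherwise it vanishes unless the sequence $(\wt b_k)_k$ is lexicographically smaller than $(\wt c_k)_k$. So the products in (1) are related to the dual basis of $S_\la$ by a unitriangular matrix. For (2), take the basis dual to $\{b_1\diamond\dots\diamond b_n\}$ and transpose \eqref{eq:face}.
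\end{proof}

\section{A multiplication theorem for the canonical filtration}\label{sec:mult}
The statements of this section about $\bfO$ follow by base change from the case $R=\A$, which we assume in the proofs. Put
\[e\coloneqq2d+1,\qquad N\coloneqq e\sum_{L\subset I}|W_L|.\]

\subsection{Leading terms}
\begin{lem}\label{lem:leading}
If $\chi$ and $\xi-e\chi$ are dominant, then $\bfO_{\le\xi}=C_\chi\bfO_{\le\xi-\chi}+\bfO_{<\xi}$.
\end{lem}
\begin{proof}
We first check that $a^*\in C_\chi$ if $a\in\dB[\chi]$ has biweight $(w\chi,w'\chi)$ with $w,w'\in W$. By (F2), $a^*$ spans this biweight space of $\bfO_{\le\chi}$. Applying divided powers along a reduced expression of $w$, we find $x_w\in1_{w\chi}({}_\A\dU)1_\chi$ and $y_w\in1_\chi({}_\A\dU)1_{w\chi}$ with $y_wx_w\eta_\chi=\eta_\chi$. The translate $u\mapsto1_\chi^*(y_wux_{w'})$ has biweight $(w\chi,w'\chi)$, and by \eqref{eq:one-star} it takes the value $1$ at $x_wy_{w'}$. So it is a unit multiple of $a^*$.

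Now apply Proposition \ref{prop:monomials}(1) to $\xi=\chi+\dots+\chi+(\xi-e\chi)$. Let $a_1^*\cdots a_{e+1}^*$ be one of the resulting basis elements, with $a_k=\beta_\chi(b_k,c_k)$ for $k\le e$. As $e>2d$, Lemma \ref{lem:extremal} gives an index $k\le e$ for which both $b_k$ and $c_k$ are extremal. Then $a_k^*\in C_\chi$. By Lemma \ref{lem:commute} and (F4), the product lies in
\[\bfO_{\le(k-1)\chi}\,C_\chi\,\bfO_{\le\xi-k\chi}=C_\chi\,\bfO_{\le(k-1)\chi}\,\bfO_{\le\xi-k\chi}\subset C_\chi\bfO_{\le\xi-\chi}.\qedhere\]
\end{proof}

\subsection{Levi subalgebras}
To reach the lower terms of the filtration we use the linear maps
\[\la\mapsto\la_L\coloneqq\frac1{|W_L|}\sum_{w\in W_L}w\la,\qquad\la\in X\otimes\QQ,\quad L\subset I.\]
If $\la$ is dominant, then $\la-\la_L\in\QQ_{\ge0}^L$. The weight $\la_L$ is then dominant too, since $\langle\alpha_i^\vee,\la_L\rangle$ is zero for $i\in L$ and at least $\langle\alpha_i^\vee,\la\rangle$ for $i\notin L$. The following fact is known, see \cite{BJK}.

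\begin{lem}\label{lem:vertices}
If $\xi,\la\in X^+$ and $\xi\le\la$, then $\xi$ is a rational convex combination of the $\la_L$.
\end{lem}
\begin{proof}
The dominant elements of $\la-\QQ_{\ge0}^I$ form a bounded polyhedron. Let $\la-\sum_{i\in L}c_i\alpha_i$ be a vertex, with all $c_i>0$. Near this point in the affine space $\la-\QQ^L$, the inequalities $\langle\alpha_i^\vee,\cdot\rangle\ge0$ with $i\notin L$ hold automatically. The functions $\langle\alpha_i^\vee,\cdot\rangle$ with $i\in L$ are coordinates on this affine space, so they must all vanish at the vertex. Hence the vertex is $\la_L$.
\end{proof}

Let $\bfU_L\subset\bfU$ be the Hopf subalgebra generated by the Cartan part and the $E_i,F_i$ with $i\in L$. Its modified integral form ${}_\A\dU_L$ is spanned by the $b^-1_\zeta c^+$ with $|b|,|c|\in\NN^L$. The simple $\bfU_L$-module $\La_\la^L\coloneqq\bfU_L\eta_\la$ is the sum of the weight spaces of $\La_\la$ with weights in $\la-\NN^L$. It is killed by the $E_i$ with $i\notin L$.

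\begin{lem}\label{lem:levi}
Let $\mu\in X^+$ and $L\subset I$. Put $m=|W_L|$ and $\chi=m\mu_L\in X^+$. Then $C_\chi\subset C_\mu\bfO_{\le(m-1)\mu}$.
\end{lem}
\begin{proof}
The right side is stable, so it suffices to show that it contains $1_\chi^*$. Put
\[\kappa=\chi-w_L\mu=\sum_{w\in W_L\setminus\{w_L\}}w\mu\ \in\ (m-1)\mu-\NN^L.\]
This weight is dominant: the first expression shows $\langle\alpha_i^\vee,\kappa\rangle\ge0$ for $i\in L$, and the last shows it for $i\notin L$.

Let $x_1=\eta_\mu,x_2,\dots,x_s$ be the canonical basis vectors in $\La_\mu^L$. The module $\La_\chi^L$ has dimension one. So $(\La_\mu^L)^*\otimes\La_\chi^L$, with the dual formed by the antipode, is a simple $\bfU_L$-module of highest weight $\kappa$. Identify it with $\La_\kappa^L$ and put $y_k=x_k^*\otimes\eta_\chi$. The antipode and the coproduct are defined over $\A$, so ${}_\A\dU_L$ preserves $\sum_k\A y_k$.

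The vector $z=\sum_kx_k\otimes y_k\in\La_\mu\otimes\La_\kappa$ has weight $\chi$. It is killed by $E_i$ for $i\in L$ because $\sum_kx_k\otimes x_k^*$ is $\bfU_L$-invariant, and for $i\notin L$ because $E_i$ kills every $x_k$ and $y_k$. So it generates a copy of $\La_\chi$. Let $\phi$ be the functional on $\La_\kappa$ which satisfies $\phi(y_k)=\delta_{k,1}$ and vanishes on the weight spaces outside $\La_\kappa^L$. Then $\eta_\mu^*\otimes\phi$ restricts to $\eta_\chi^*$ on this copy, and \eqref{eq:one-star} gives
\[1_\chi^*=\sum_kf_kg_k,\qquad f_k(u)=\eta_\mu^*(ux_k),\qquad g_k(u)=\phi(uy_k).\]
Each $f_k$ is a translate of $1_\mu^*$. For weight reasons $g_k(b^-1_\zeta c^+)=0$ unless $|b|,|c|\in\NN^L$, and in that case the value lies in $\A$. Hence $g_k\in\bfO_{\le\kappa}\subset\bfO_{\le(m-1)\mu}$.
\end{proof}

\subsection{The multiplication theorem}
\begin{theo}\label{theo:mult}
Let $R$ be any $\A$-algebra. If $\mu$ and $\la-N\mu$ lie in $X^+$, then $\bfO_{\le\la}=C_\mu\bfO_{\le\la-\mu}$.
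\end{theo}
\begin{proof}
One inclusion is (F4). For the other, by induction it suffices to show that
\[\bfO_{\le\xi}\subset C_\mu\bfO_{\le\la-\mu}+\bfO_{<\xi}\]
for every dominant $\xi\le\la$. Write $\xi=\sum_Lt_L\la_L$ with $t_L\ge0$ and $\sum_Lt_L=1$, using Lemma \ref{lem:vertices}. By the definition of $N$, there is a subset $L$ with $t_LN\ge em$, where $m=|W_L|$. Then $t_L\la-em\mu$ is a dominant rational weight. With $\chi=m\mu_L$ we have
\[\xi-e\chi=(t_L\la-em\mu)_L+\sum_{L'\ne L}t_{L'}\la_{L'}.\]
Hence $\xi-e\chi$ is dominant, and $(\la-em\mu)-(\xi-e\chi)\in\QQ_{\ge0}^I$. This difference lies in the root lattice, so $\xi-e\chi\le\la-em\mu$. Since $\chi\le m\mu$, we get $\xi-\chi\le\la-m\mu$. Lemmas \ref{lem:leading} and \ref{lem:levi} now give
\[\bfO_{\le\xi}=C_\chi\bfO_{\le\xi-\chi}+\bfO_{<\xi}\subset C_\mu\bfO_{\le(m-1)\mu}\bfO_{\le\xi-\chi}+\bfO_{<\xi}\subset C_\mu\bfO_{\le\la-\mu}+\bfO_{<\xi}.\qedhere\]
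\end{proof}

\section{Finite generation of stable subalgebras}\label{sec:finite}
\subsection{Restriction to the torus}
For a stable submodule $M\subset\bfO$ and $\zeta\in X$, consider the ideal $J_\zeta(M)=\{f(1_\zeta)\mid f\in M\}$ of $R$. Since $M$ is graded by biweight, $\pi^0(M)=\bigoplus_\zeta J_\zeta(M)e^\zeta$. In the sums below, $\mu$ ranges over dominant weights.

\begin{lem}\label{lem:sandwich}
For every stable $M\subset\bfO$ and $\la\in X^+$ we have
\[M\subset\sum_\mu J_\mu(M)\bfO_{\le\mu},\qquad J_\la(M)C_\la\subset M+\sum_{\mu>\la}J_\mu(M)\bfO_{\le\mu}.\]
\end{lem}
\begin{proof}
Let $f\in M$. We claim that $f(a)\in\sum_{\mu\ge\nu}J_\mu(M)$ for all $a\in\dB[\nu]$. Since $f$ vanishes on all but finitely many cells, we may use descending induction on $\nu$. By (F2), $f(a)$ is the sum of a term $f(b^-1_\nu\sigma(c)^+)$ and a combination of values of $f$ on higher cells. The first term is the value at $1_\nu$ of a translate of $f$, so it lies in $J_\nu(M)$. This proves the claim, and with it the first inclusion.

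Given $r\in J_\la(M)$, choose $f\in M$ of biweight $(\la,\la)$ with $f(1_\la)=r$. By (F2) and the claim, $f-r1_\la^*\in\sum_{\mu>\la}J_\mu(M)\bfO_{\le\mu}$. The second inclusion follows, because its right side is stable.
\end{proof}

Suppose now that $M$ is stable and finite over $R$. We can choose finitely many pairs $(r_j,\la_j)\in R\times X^+$, $1\le j\le m$, such that for every $\la\in X^+$ the ideal $J_\la(M)$ is generated by the $r_j$ with $\la_j=\la$. For $\bn\in\NN^m$ write $r^\bn=\prod_jr_j^{n_j}$ and $\la(\bn)=\sum_jn_j\la_j$.

\begin{prop}\label{prop:finite-module}
For every $\nu\in X^+$, the sum $D(\nu)\coloneqq\sum_{\bn}r^\bn\bfO_{\le\nu+\la(\bn)}$ is a finite left module over $R\langle M\rangle$.
\end{prop}
\begin{proof}
Write $D_\bn=r^\bn\bfO_{\le\nu+\la(\bn)}$, and let $\mathbf e_j$ be the standard basis vectors of $\NN^m$. The first inclusion of Lemma \ref{lem:sandwich} gives $MD_\bn\subset\sum_jD_{\bn+\mathbf e_j}$, so $D(\nu)$ is a module. If $n_j\ge N$, then Theorem \ref{theo:mult} and the second inclusion give
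\[D_\bn=r_jC_{\la_j}D_{\bn-\mathbf e_j}\subset MD_{\bn-\mathbf e_j}+\sum_{i:\ \la_i>\la_j}D_{\bn-\mathbf e_j+\mathbf e_i}.\]
The index $\bn-\mathbf e_j$ has a smaller coordinate sum than $\bn$. The other indices $\bn'$ on the right have the same coordinate sum as $\bn$ and satisfy $\la(\bn')>\la(\bn)$. Use induction on the coordinate sum and, among the finitely many indices with a given sum, descending induction on $\la(\bn)$. We conclude that $D(\nu)$ is generated by the $D_\bn$ with all $n_j<N$. Their sum is finite over $R$.
\end{proof}

\begin{theo}\label{theo:torus}
Let $R$ be noetherian and let $B\subset\bfO$ be a stable subalgebra. Then the conditions \textup{(i)--(v)} of Theorem \ref{theo:intro-main} are equivalent.
\end{theo}
\begin{proof}
(i)$\Rightarrow$(ii): Choose finitely many homogeneous generators of $\pi^0(B)$. By Gordan's lemma, the exponents of the monomials in them of dominant weight form a finitely generated monoid. So the algebra
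\[J^+(B)\coloneqq\bigoplus_{\la\in X^+}J_\la(B)e^\la\]
is finitely generated. Choose a stable $M\subset B$, finite over $R$, such that $\pi^0(M)$ contains generators of $J^+(B)$. In the notation above, the $r_je^{\la_j}$ then generate $J^+(B)$. Thus each $J_\la(B)$ with $\la\in X^+$ is generated by the $r^\bn$ with $\la(\bn)=\la$. Lemma \ref{lem:sandwich}, applied to $B$, gives
\[R\langle M\rangle\subset B\subset D(0).\]
By Propositions \ref{prop:noetherian} and \ref{prop:finite-module}, $D(0)$ is a noetherian left module over $R\langle M\rangle$. So $B$ is a finite module over this finitely generated subalgebra, and (ii) follows.

If (ii) holds, then $B=R\langle M\rangle$, where $M$ is the stable submodule generated by a finite set of algebra generators. Proposition \ref{prop:noetherian} then gives (iii) and (v). The implications (iii)$\Rightarrow$(ii) and (v)$\Rightarrow$(iv) are clear.

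(iv)$\Rightarrow$(i): The quotient $\pi^0(B)$ is a commutative noetherian $X$-graded ring with degree zero part $R$. By a theorem of Goto and Yamagishi \cite{GY}, a commutative noetherian ring graded by a finitely generated abelian group is finitely generated over its degree zero part.
\end{proof}

The torus also detects finite extensions.

\begin{cor}
Let $R$ be noetherian and let $B\subset B'$ be stable subalgebras of $\bfO$, with $B$ finitely generated. Then $B'$ is a finite left $B$-module if and only if $\pi^0(B')$ is a finite $\pi^0(B)$-module.
\end{cor}
\begin{proof}
The condition is clearly necessary. If it holds, then $J^+(B')$ is finitely generated, as above. A homogeneous element of $J^+(B')$ satisfies a homogeneous integral equation over $\pi^0(B)$, whose coefficients then lie in $J^+(B)$. So $J^+(B')$ is generated as a $J^+(B)$-module by finitely many elements $s_ke^{\nu_k}$. With $M\subset B$ as in the proof of (i)$\Rightarrow$(ii), Lemma \ref{lem:sandwich} gives $B'\subset\sum_ks_kD(\nu_k)$, which is a noetherian $R\langle M\rangle$-module.
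\end{proof}

\subsection{Unipotent invariants}
For a stable subalgebra $B$, write $B^\hw=\bigoplus_{\la\in X^+}H_\la1_\la^*$, where the $H_\la$ are ideals of $R$. By \cite[Corollary 5.11]{CJ}, this is the algebra of invariants in $B$ under the quantizations of two opposite maximal unipotent subgroups, acting on the left and on the right.

\begin{theo}\label{theo:hw}
Let $R$ be noetherian and let $B\subset\bfO$ be a stable subalgebra.
\begin{enumerate}
\item If $B^\hw$ is finitely generated, then so is $B$.
\item If $R$ is a field and $B$ is finitely generated, then the monoid $P=\{\la\in X^+\mid1_\la^*\in B\}$ is finitely generated, and so is $B^\hw\cong R[P]$.
\end{enumerate}
\end{theo}
\begin{proof}
(1) We follow Grosshans \cite{Gr}. Let $h\colon X^+\to\NN$ be the pairing with the sum of the positive coroots. Filter $\bfO$ by the stable submodules $\bfO_n=\sum_{h(\la)\le n}\bfO_{\le\la}$, with associated graded algebra $\gr\bfO$. The induced filtration of $B$ gives a subalgebra $\gr B\subset\gr\bfO$.

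Let $f\in B\cap\bfO_n$, $h(\la)=n$ and $b,c\in\bfB(\la)$. The translate $u\mapsto f(b^-1_\la u1_\la\sigma(c)^+)$ lies in $\bfO_n$ and has biweight $(\la,\la)$. By (F2) it equals $f(\beta_\la(b,c))1_\la^*$. Hence $f(\beta_\la(b,c))\in H_\la$, and
\begin{equation}\label{eq:hull}
\gr B\subset\bigoplus_\la H_\la\gr_\la\bfO.
\end{equation}
Let finitely many elements $r_j1_{\la_j}^*$ generate $B^\hw$, so that the right side of \eqref{eq:hull} is $\sum_\bn r^\bn\gr_{\la(\bn)}\bfO$. Let $M\subset\gr B$ be the sum of the images of $r_jC_{\la_j}$ in $\gr_{\la_j}\bfO$. By Lemma \ref{lem:leading}, the right side is generated over $R\langle M\rangle$ by the terms with all $n_j<e$. As $R\langle M\rangle$ is noetherian, $\gr B$ is a finite module over it. So $\gr B$ is finitely generated, and lifts of homogeneous generators generate $B$.

(2) The monoid $Q=\{\la\in X^+\mid J_\la(B)\ne0\}$ contains $P$, and $R[Q]=J^+(B)$ is finitely generated. We will show that every $\xi\in Q$ has a positive multiple in $P$. Then $R[Q]$ is finite over a finitely generated subalgebra of $R[P]$, so $R[P]$ and $P$ are finitely generated.

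Choose a finite dimensional stable $M\subset B$ with $J_\xi(M)\ne0$, and a maximal dominant $\mu\ge\xi$ with $J_\mu(M)\ne0$. By Lemma \ref{lem:sandwich}, $C_\mu\subset B$. By Lemma \ref{lem:vertices}, it suffices to find for each $L\subset I$ a positive multiple of $\chi=m\mu_L$ in $P$, where $m=|W_L|$.

By Theorem \ref{theo:mult}, $\bigoplus_n\bfO_{\le n\mu}t^n$ is a finite left module over the noetherian algebra $\bigoplus_nC_\mu^nt^n$. It contains the powers of $1_\chi^*t^m$, so one of these powers lies in the submodule generated by the preceding ones. Thus for some $s\ge1$,
\[(1_\chi^*)^s\in\sum_{k=1}^sC_\mu^{km}(1_\chi^*)^{s-k}.\]
Restriction of functionals to ${}_\A\dU_L$ is a Hopf algebra map $\res$ to the quantized coordinate ring of the Levi subgroup. The element $\gamma=\res(1_\chi^*)$ is the character of $\La_\chi^L$, so it is group-like and invertible. We obtain $1\in\sum_k\res(C_\mu^{km})\gamma^{-k}$. The summands are subcoalgebras, and a simple subcoalgebra of a sum of subcoalgebras lies in one of them \cite[Proposition 8.0.3]{Sw}. So there are $k\ge1$ and $f\in C_\mu^{km}\subset B$ with $\res(f)=\gamma^k$. We may take $f$ of biweight $(k\chi,k\chi)$.

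The element $g=f-1_{k\chi}^*\in\bfO_{\le km\mu}$ vanishes on ${}_\A\dU_L$. If $g\ne0$, choose $\nu$ maximal such that $g(\beta_\nu(b,c))\ne0$ for some $b,c$. By (F2), $g(b^-1_\nu\sigma(c)^+)\ne0$. But $k\chi\le\nu\le km\mu$, so $|b|=|c|=\nu-k\chi\in\NN^L$. This is a contradiction. Hence $f=1_{k\chi}^*$ and $k\chi\in P$.
\end{proof}

\subsection{Two examples}
Let $G=\mathrm{SL}_2\times\mathbb G_m$. Then $\bfO=\bfO'[z^{\pm1}]$, where $\bfO'$ is the quantized coordinate ring of $\mathrm{SL}_2$, whose dominant weights we identify with $\NN$. Let $\beta$ be the element of $\dB[2]$ of biweight $(0,0)$, so that $\beta\equiv F1_2E$ modulo $\dU[>2]$. Put $g=\beta^*$ and $\delta=v+v^{-1}$. In $\La_2$ we have $EF\eta_2=\delta\eta_2$ and $F^2\eta_2=\delta F^{(2)}\eta_2$, so $F\eta_2$ spans a trivial submodule modulo $\delta$. By (F2), writing $\varepsilon$ for the counit,
\begin{equation}\label{eq:beta}
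f(x\beta y)\equiv\varepsilon(x)\varepsilon(y)f(\beta)\pmod\delta,\qquad f\in\bfO'_{\le2},\quad x,y\in{}_\A\dU.
\end{equation}

\begin{ex}\label{ex:hilbert}
Let $R=\A$ and put
\[K=\{f\in\bfO'_{\le2}\mid f(\beta)\in\delta\A\},\qquad M=\A(1+\delta g)+\delta K.\]
By \eqref{eq:beta}, $K$ is stable and $g$ is invariant modulo $K$. So $M$ is stable, and $B=\bigoplus_{n\ge0}M^nz^n$ is a finitely generated stable subalgebra. We claim that $M^n\cap\A\cdot1=\delta\A$ for all $n\ge1$.

We have $M^n\subset\A(1+n\delta g)+\delta K+\delta^2\bfO'$. Suppose that a constant $r$ lies in $s(1+n\delta g)+\delta K+\delta^2\bfO'$. Evaluating at $\beta$ gives $ns\in\delta\A$. Since $\A/\delta\A\cong\ZZ[\sqrt{-1}]$ is torsion free, $s\in\delta\A$. Evaluating at $1_0$ then gives $r\in\delta\A$.

Conversely, let $u_{12},u_{21}$ be the off-diagonal matrix coefficients of $\La_1$. Evaluation at $1_0$ and $F1_2E$ shows that $g=u_{12}u_{21}=u_{21}u_{12}$. So $g^2=u_{12}^2u_{21}^2\in K^2$. As $\delta g\in K$, we get $\delta g^j\in K^j$ for all $j\ge0$. Hence
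\[\delta=\delta\big((1+\delta g)-\delta g\big)^n\in\sum_j(1+\delta g)^{n-j}(\delta K)^j\subset M^n,\]
which proves the claim.

The algebra of invariants of quantum $\mathrm{SL}_2\times\mathrm{SL}_2$ in $B$ is therefore $\A+\delta z\A[z]$. It is not finitely generated, since a product of two elements of positive degree is divisible by $\delta^2$. It is the quotient of $B^\hw$ by the terms of nonzero $\mathrm{SL}_2$-weight, so $B^\hw$ is not finitely generated either. Nor is $\gr B$: taking the coefficients of the $1_\la^*$ is an algebra map $\gr\bfO\to\A[X^+]$, which sends $\gr B$ onto $B^\hw$ by \eqref{eq:hull}.
\end{ex}

\begin{ex}\label{ex:non-noetherian}
Suppose that $\delta=0$ in $R$ and that $\mathfrak i\subset R$ is an ideal which is not finitely generated. By \eqref{eq:beta},
\[B=R\oplus\{f\in\bfO'_{\le2}\mid f(\beta)\in\mathfrak i\}z\oplus\bigoplus_{n\ge2}\bfO'_{\le2n}z^n\]
is a stable subalgebra. The algebra $\pi^0(B)$ is generated by $z$, $e^{2}z$ and $e^{-2}z$. But $B$ is not finitely generated, because its part of degree one in $z$ is not finite over $R$.
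\end{ex}

\section{Generators and relations}\label{sec:presentation}
In this section $R$ is arbitrary. Let $P\subset X^+$ be a downward closed submonoid generated by $\la_1,\dots,\la_m$. A word $\bj=(j_1,\dots,j_n)$ in the letters $1,\dots,m$ has weight $\sum_k\la_{j_k}$. By R\'edei's theorem, finitely generated commutative monoids are finitely presented. So we can fix a finite set $\mathcal R$ of pairs of words of equal weight, containing all the pairs $((i,j),(j,i))$ with $i\le j$, with the following property: any two words of the same weight are connected by successively replacing a subword $\bu$ by $\bu'$, or $\bu'$ by $\bu$, where $(\bu,\bu')\in\mathcal R$. Fix also a word $\bj(\la)$ of weight $\la$ for each $\la\in P$, with $\bj(0)$ empty.

Let $\mathcal F$ be the free $R$-algebra on symbols $x_{j,a}$, for $1\le j\le m$ and $a\in\dB[\la_j]$. Define $\psi\colon\mathcal F\to\bfO(P)$ by $x_{j,a}\mapsto a^*$. The monomial $x_{j_1,a_1}\cdots x_{j_n,a_n}$ has \emph{shape} $(j_1,\dots,j_n)$. We call it \emph{standard} if its shape is one of the $\bj(\la)$ and $a_1\circ\dots\circ a_n\ne0$. By Proposition \ref{prop:monomials}(1) and downward closedness, $\psi$ maps the standard monomials to a basis of $\bfO(P)$. For $x\in\mathcal F$, let $\st(x)$ be the unique combination of standard monomials with $\psi(\st(x))=\psi(x)$.

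\begin{theo}\label{theo:presentation}
The kernel of $\psi$ is generated by the finitely many elements $x-\st(x)$, where $x$ runs over the monomials whose shape is a member of a pair in $\mathcal R$.
\end{theo}
\begin{proof}
Let $\mathcal F_\bj$ be the span of the monomials of shape $\bj$, and $\mathcal F_\la$ the sum of the $\mathcal F_\bj$ with $\bj$ of weight $\la$. Let $\bar\psi\colon\mathcal F\to\gr\bfO$ send $x_{j,a}$ to the class of $a^*$. Let $\mathfrak a$ be the ideal generated by the modules $\ker\bar\psi\cap(\mathcal F_\bu+\mathcal F_{\bu'})$ with $(\bu,\bu')\in\mathcal R$. We first show that $\mathfrak a=\ker\bar\psi$.

Identify $\mathcal F_\bj$ with $\gr_{\la_{j_1}}\bfO\otimes\dots\otimes\gr_{\la_{j_n}}\bfO$, and use its basis of symbols $[a_1,\dots,a_n]$. Since the $\mathcal F_\bj$ are free, for any words $\bj,\bj'$ and any $(\bu,\bu')\in\mathcal R$ the ideal $\mathfrak a$ contains the kernel of $1\otimes\bar\psi\otimes1$ on $\mathcal F_\bj\otimes(\mathcal F_\bu+\mathcal F_{\bu'})\otimes\mathcal F_{\bj'}$. By Proposition \ref{prop:monomials}(2), two rules therefore hold modulo $\mathfrak a$.
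\begin{enumerate}
\item[(a)] A symbol vanishes if two adjacent entries have product $0$.
\item[(b)] For $(\bu,\bu')\in\mathcal R$, a block of entries of shape $\bu$ with nonzero product may be replaced by the factorization of shape $\bu'$ of that product, and conversely.
\end{enumerate}
If $a_1\circ\dots\circ a_n=a\in\dB[\la]$, rule (b) turns $[a_1,\dots,a_n]$ into the unique symbol of shape $\bj(\la)$ with product $a$. If $a_1\circ\dots\circ a_n=0$, take $k$ maximal with $a_k\circ\dots\circ a_n=0$, and put $c=a_{k+1}\circ\dots\circ a_n\ne0$. By Lemma \ref{lem:local}, $a_k\circ(c|_{\la_j})=0$ for some letter $j$ among $j_{k+1},\dots,j_n$. Using (b) for the pairs $((i,j),(j,i))$, we move this letter to position $k+1$ without changing $c$. The entry there becomes $c|_{\la_j}$, so the symbol vanishes by (a). Thus $\mathcal F/\mathfrak a$ is spanned by symbols which $\bar\psi$ sends to distinct basis elements $[a]$. This proves that $\mathfrak a=\ker\bar\psi$.

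Now let $\mathfrak r\subset\ker\psi$ be the ideal generated by the elements in the statement. If $y$ is one of the generators of $\mathfrak a$ and has weight $\la$, then $y-\st(y)\in\mathfrak r$. Moreover $\st(y)\in\sum_{\nu<\la}\mathcal F_\nu$, because $\psi(y)\in\bfO_{<\la}$. It follows that
\[\mathfrak a\cap\mathcal F_\la\subset\mathfrak r+\sum_{\nu<\la}\mathcal F_\nu\qquad\text{for all }\la\in P.\]
Since $\mathfrak a=\ker\bar\psi$, the module $\mathcal F_\la$ is spanned by $\mathfrak a\cap\mathcal F_\la$ and standard monomials. By induction on $\la$, the standard monomials span $\mathcal F/\mathfrak r$. Their images in $\bfO(P)$ are linearly independent, so $\mathfrak r=\ker\psi$.
\end{proof}

\begin{cor}\label{cor:O(P)}
Let $R\ne0$ and let $P\subset X^+$ be any downward closed submonoid. Then ${}_R\bfO(P)$ is finitely generated if and only if it is finitely presented, if and only if $P$ is finitely generated. It is left noetherian, or right noetherian, if and only if $R$ is noetherian and $P$ is finitely generated.
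\end{cor}
\begin{proof}
If $P$ is finitely generated, Theorem \ref{theo:presentation} gives a finite presentation. If ${}_R\bfO(P)$ is finitely generated, then so is ${}_k\bfO(P)$ for a residue field $k$ of $R$, and $P$ is finitely generated by Theorem \ref{theo:hw}(2). The last assertion follows from Theorem \ref{theo:torus}, since the counit makes $R$ a quotient of ${}_R\bfO(P)$.
\end{proof}

\end{document}
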